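\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}_\Gamma}
\newcommand{\cA}{\mathcal{A}_\Gamma}
\newcommand{\cD}{\mathcal{D}_\Gamma}
\newcommand{\cP}{\#\mathcal{P}_\Gamma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
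\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\title[Zeros and complexity on lattices]{Zeros and the computational phase transition of hard-core lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known sharp thresholds for approximating the hard-core partition function on bounded degree graphs are singularities of trees. We show that Euclidean lattices have computational thresholds of their own, located by their own Lee--Yang zeros.

For the finite regions of any Cayley graph of $\ZZ^n$, $n\geq2$, we prove that the closure of the complex zeros is the set where the occupation ratios behave chaotically, and that approximation is \#P-hard on an open dense subset of it. On the negative axis we obtain a sharp transition from polynomial time to \#P-hardness, exactly at the Lee--Yang edge of the lattice.
\end{abstract}
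\maketitle

\section{Introduction}

The hard-core gas on a finite graph $G$ gives weight $\lambda^{|I|}$ to each independent set $I$. Its partition function is the independence polynomial
\[
Z_G(\lambda)=\sum_{I\text{ independent}}\lambda^{|I|}.
\]
By the theory of Yang and Lee~\cite{YL}, a phase transition requires complex zeros of $Z_G$ to approach the real axis. By the interpolation method of Barvinok~\cite{Bar} and of Patel and Regts~\cite{PR}, a zero-free domain containing $0$ gives a fully polynomial time approximation scheme (FPTAS) for graphs of bounded degree.

For the class of \emph{all} graphs of maximum degree $\Delta\geq3$ there are matching hardness results. On the positive axis the complexity changes at the uniqueness threshold of the regular tree~\cite{Weitz,Sly,SlySun}. On the negative axis it changes at Shearer's point $-(\Delta-1)^{\Delta-1}/\Delta^\Delta$~\cite{HSV,PR,GGS}, and Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS} proved \#P-hardness beyond that point and at non-real parameters outside a cardioid. De Boer, Buys, Guerini, Peters and Regts~\cite{BBGPR} then showed that \#P-hard parameters are dense in the closure of the zeros, and characterized this closure dynamically.

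The gases of statistical physics, such as hard squares and hard hexagons, live on lattices, where the singularities lie elsewhere. In Section~7 of~\cite{BBGPR} the subgraphs of lattices are singled out as physically interesting and hard to treat rigorously. There are results on their zeros~\cite{BBPR,CSS}. There are also hardness results for planar graphs at large positive fugacity~\cite{GJM}, and for Ising models on lattices at imaginary couplings~\cite{FM}. We know of no earlier result that ties the hardness of approximation on a lattice to the zeros of that lattice. This paper proves such a result for hard-core gases on $\ZZ^n$ with an arbitrary finite exclusion rule.

\subsection{Lattice gases and their ratios}
Fix $n\geq2$ and a finite set $S=-S\subset\ZZ^n\setminus\{0\}$ that generates $\ZZ^n$. The \emph{lattice} $\Gamma$ is the graph on $\ZZ^n$ in which $x$ and $y$ are adjacent when $x-y\in S$. The square, triangular, king's and cubic lattices are examples. A \emph{region} is a finite subset of $\ZZ^n$, regarded as an induced subgraph of $\Gamma$. The \emph{zero-locus} is the closure of
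\[
\cZ=\{\lambda\in\CC: Z_G(\lambda)=0\text{ for some region }G\}.
\]

For a vertex $v$ of $G$, split $Z_G=\Zin_{G,v}+\Zout_{G,v}$ according to whether $v$ is occupied. The \emph{ratio} at $v$ is $R_{G,v}=\Zin_{G,v}/\Zout_{G,v}$. Following~\cite{BBGPR}, the \emph{activity-locus} $\cA$ is the set of parameters near which the ratios of regions do not form a normal family.

Suppose that a graph with ratio $z$ at its root is joined by an edge to the lexicographically first vertex of a region $H$. The ratio at the last vertex of $H$ is then a fractional linear function $M_H(z)$. Let $\cD$ be the set of $\lambda$ at which the invertible maps $M_H$ are dense in the M\"obius group $\PGL_2(\CC)$. We call its closure the \emph{density-locus}. At a point of $\cD$ the values of the ratios are in particular dense in the Riemann sphere.

\subsection{Main results}
Let $\cP$ be the set of $\lambda\in\QQ[i]$ at which approximating $Z_G(\lambda)$ for regions $G$ is \#P-hard, in the sense of Section~\ref{sec:problems}.

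\begin{main}
For every lattice $\Gamma$,
\[
\overline{\cZ}=\cA=\overline{\cD}\subseteq\overline{\cP}.
\]
Moreover, $\cD$ is open and $\cD\cap\QQ[i]\subseteq\cP$.
\end{main}

There is an FPTAS on the component of $\CC\setminus\overline{\cZ}$ that contains $0$~\cite{Bar,PR}. By the Main Theorem every boundary point of this component is a limit of \#P-hard parameters. By~\cite{YL}, the same is true of every $\lambda>0$ at which the pressure of the lattice gas fails to be analytic.

On the negative axis we can say more. Let $-\lambda^*(\Gamma)>0$ be the radius of the largest open disk about $0$ that avoids $\cZ$. The point $\lambda^*(\Gamma)$ is the singularity that limits the convergence of the Mayer series, and $-\lambda^*(\Gamma)$ is the threshold of the Lov\'asz local lemma on $\Gamma$~\cite{SS}. In physics it is known as the repulsive-core singularity or Lee--Yang edge~\cite{LF}.

\begin{theorem}\label{thm:edge}
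Let $\Gamma$ be a lattice and let $\lambda<0$ be rational.
\begin{enumerate}[\upshape(1)]
\item If $\lambda>\lambda^*(\Gamma)$, there is an FPTAS for $Z_G(\lambda)$ on the regions of $\Gamma$.
\item If $\lambda<\lambda^*(\Gamma)$ and $1/\lambda\notin\ZZ$, then $\lambda\in\cP$.
\end{enumerate}
\end{theorem}

Part (1) is the known algorithm~\cite{PR}, and part (2) is new. The condition $1/\lambda\notin\ZZ$ excludes finitely many parameters. For hard squares, numerical work gives $\lambda^*\approx-0.119339$~\cite{Todo}, while the threshold for all graphs of degree four is $-27/256\approx-0.105469$. For hard hexagons, Baxter's solution~\cite{Bax} places the edge at $(11-5\sqrt5)/2$. Our proofs do not use these values.

\begin{remark}
We do not know whether $\CC\setminus\overline{\cZ}$ is connected, and we give no algorithm on other components, should they exist. Nor do we settle the corresponding conjecture of~\cite{BBGPR} for bounded degree graphs.
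\end{remark}

The plan of passing from zeros to activity, density and hardness is that of~\cite{BBGPR}, but the main tools of that paper are unavailable here. There a graph is replaced by a tree with the same ratio, and a copy of the tree is glued to every vertex of a path. In a lattice the tree need not fit, and copies of a large region must be kept far apart. We instead join a region to its \emph{mirror image}. The map of the doubled region is a product of two involutions, and it is elliptic whenever one explicit quotient of partition functions is negative. We show that this happens near every zero, and at every $\lambda<\lambda^*(\Gamma)$. A rotation transmits information over any distance without loss. The same reflection then supplies the inverses needed to build very precise wires of bounded width.

The use of dense groups and the Solovay--Kitaev algorithm to prove hardness goes back to Aharonov, Arad, Eban and Landau~\cite{AAEL} and to Kuperberg~\cite{Kup}. Working without inverses, by means of self-correcting words, is an idea of Bouland and Giurgic\u{a}-Tiron~\cite{BG}. The final search for an exact ratio follows Goldberg and Jerrum~\cite{GJ} and~\cite{BGGS}.

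\subsection{Computational complexity}\label{sec:problems}
Fix $\Gamma$ and $\lambda\in\QQ[i]$. We use the two problems of~\cite{BGGS,BBGPR}, restricted to the lattice. In both, the input is a region $G$, given as a list of points, and any output is allowed if $Z_G(\lambda)=0$.
\begin{itemize}
\item \textsc{Norm}: output a rational number within a factor $1.001$ of $|Z_G(\lambda)|$.
\item \textsc{Arg}: output a rational number within $\pi/3$ of an argument of $Z_G(\lambda)$.
\end{itemize}
We write $\lambda\in\cP$ if both problems are \#P-hard under polynomial time Turing reductions.

\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} sets up transfer matrices, the reflection, and the lattice geometry that we need. Section~\ref{sec:activity} identifies the zero-locus with the activity-locus. Section~\ref{sec:negative} treats the negative axis, and Section~\ref{sec:density} identifies the density-locus. Section~\ref{sec:hard} contains the reduction and completes the proofs of both theorems.

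\section{Preliminaries}\label{sec:prelim}

\subsection{Links and transfer matrices}
Order $\ZZ^n$ lexicographically and let $e$ be the largest element of $S$. The \emph{height} $\hgt(x)$ is the first coordinate of $x$. Then $\hgt(e)>0$, and no edge changes the height by more than $\hgt(e)$.

A \emph{link} is a non-empty region $H$, considered up to translation. Its \emph{entry} is $u=\min H$, its \emph{exit} is $v=\max H$, and its \emph{span} is $v-u+e$. The \emph{product} $H'H$ is the union of $H$ and the translate of $H'$ whose entry is $v+e$. For $x\in H$ and $y\in H'$ the difference $y-x$ is lexicographically at least $e$, with equality only for $x=v$ and $y=v+e$. Hence exactly one edge joins the two factors. The product is associative, and spans add.

Write $Z,Z_u,Z_v,Z_{uv}$ for the partition functions of $H$, $H\setminus\{u\}$, $H\setminus\{v\}$ and $H\setminus\{u,v\}$, and put
\begin{equation}\label{eq:T}
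T_H=\begin{pmatrix}Z_u-Z_{uv}&Z-Z_v\\ Z_{uv}&Z_v\end{pmatrix},
\qquad \det T_H=Z_uZ_v-ZZ_{uv}.
\end{equation}
Join the root of a graph to $u$ by an edge, and distinguish whether that root is occupied. This shows that $T_H$ sends the column vector $(\Zin,\Zout)$ of the old graph to that of the new graph, rooted at $v$. It follows that
\[
T_{H'H}=T_{H'}T_H,
\]
and that $M_H$ is the fractional linear map of $T_H$. We have $M_H(0)=R_{H,v}$, and $M_H(\infty)=R_{H\setminus\{u\},v}$ if $u\neq v$. The one-vertex link $F$ has the map
\[
f(z)=\frac{\lambda}{1+z}.
\]
We call $H$ \emph{invertible at $\lambda$} if $\det T_H(\lambda)\neq0$. Let $\Sigma_\lambda$ be the closure in $\PGL_2(\CC)$ of the set of maps of links that are invertible at $\lambda$. It is a semigroup, and $\lambda\in\cD$ means that $\Sigma_\lambda=\PGL_2(\CC)$. For real $\lambda$ we have $\Sigma_\lambda\subseteq\PGL_2(\RR)$, so $\cD$ has no real points.

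\subsection{Reflection}
The map $x\mapsto-x$ is an automorphism of $\Gamma$ that reverses the order. The \emph{mirror image} $H^*=-H$ of a link has the same span as $H$, with the roles of entry and exit exchanged. Also $(H'H)^*=H^*H'^*$. Define
\begin{align*}
A&=2Z_u-Z_{uv}, & B&=4Z-2Z_u-2Z_v+Z_{uv},\\
C&=Z_{uv}, & D&=2Z_v-Z_{uv},
\end{align*}
and $\chi_H=BC/(AD)$. At $\lambda=0$ all partition functions equal $1$, so $\chi_H(0)=1$. We say that $H$ \emph{rotates at $\lambda$} if $AD\neq0$ and $\chi_H(\lambda)$ is a negative real number.

Let $\iota(z)=-1-z$. For a M\"obius map, $\tr^2$ denotes the squared trace divided by the determinant. The map is elliptic when $\tr^2\in[0,4)$.

\begin{lemma}\label{lem:mirror}
If $H$ is invertible at $\lambda$, then $M_{H^*}=\iota M_H^{-1}\iota$. If $H$ rotates at $\lambda$, then $H$ is invertible, and $g=M_{H^*H}$ is elliptic with
\begin{equation}\label{eq:trace}
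\tr^2 g=4\Big(\frac{1+\chi_H}{1-\chi_H}\Big)^2 .
\end{equation}
Furthermore $\iota g\iota=g^{-1}$, and $\infty$ is not a fixed point of $g$.
\end{lemma}
\begin{proof}
Use the coordinate $x=2z+1$, in which $\iota$ is $x\mapsto-x$. By~\eqref{eq:T}, $M_H$ becomes $x\mapsto(Ax+B)/(Cx+D)$, and $AD-BC=4\det T_H$. Passing to $H^*$ exchanges $A$ and $D$, which gives the first claim. The matrix of $g$ is
\[
\begin{pmatrix}D&B\\C&A\end{pmatrix}\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}AD+BC&2BD\\2AC&AD+BC\end{pmatrix}.
\]
If $H$ rotates, then $ABCD\neq0$ and $AD\neq BC$. The remaining claims can be read off from this matrix, whose fixed points are $x=\pm\sqrt{BD/(AC)}$.
\end{proof}

\subsection{Tubes and forks}
Let $\cL$ be a finite set of links with a common span $p$. A product of members of $\cL$ is a \emph{tube}. We \emph{attach} a tube to a vertex $b$ by placing its entry at $b+e$. Whatever its length, the tube then stays within bounded distance of the ray $b+\RR_{\geq0}\,p$. As $\hgt(p)>0$, there is a constant $\rho(\cL)$ with the following property. If $b$ and $b'$ have equal height and $|b-b'|>\rho(\cL)$, then $b$ with any attached tube and $b'$ with any attached tube are disjoint and non-adjacent. Note also that a tube attached to a highest vertex of a region can be adjacent only to highest vertices of that region.

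Our networks will branch at copies of a single region, which we call a \emph{fork}.

\begin{lemma}\label{lem:fork}
For every $\rho>0$ there are a region $Y$ and a vector $t\in\ZZ^n$, with $\hgt(t)=0$ and $|t|>\rho$, such that:
\begin{enumerate}[\upshape(1)]
\item $Y$ is a tree consisting of a centre and three legs, each a path with at least two vertices, whose ends are $a$, $b$ and $b+t$;
\item $a$ is the only lowest vertex of $Y$, and $b,b+t$ are the only highest ones;
\item the translates $Y+2jt$, $j\in\ZZ$, are pairwise disjoint and non-adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $n$ elements of $S$ whose determinant has maximal absolute value, and let $s,s'$ be two of them. By Cramer's rule every element of $S$ has coordinates in $[-1,1]$ in this basis. So the only possible elements of $S$ in $\ZZ s+\ZZ s'$ are $\pm s$, $\pm s'$ and $\pm s\pm s'$. By maximality $s+s'$ and $s-s'$ are not both in $S$. Changing the sign of $s'$ if necessary, assume $s-s'\notin S$. Put $r_1=s$ and $r_2=s'$. Put $r_3=-s-s'$ if $s+s'\in S$, and $r_3=-s$ otherwise. The three rays $\{r_i,2r_i,\dots\}$ are then induced paths with no edges between them, and the origin is adjacent only to their first vertices.

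Draw three simple polygonal arcs in $\RR^n$, with rational vertices, that leave the origin in the directions $r_1,r_2,r_3$ and are otherwise disjoint. Let them end at $(-1,0,\dots,0)$ and $(1,\pm\frac12,0,\dots,0)$, in some order, with last segments parallel to $e$. Apart from these endpoints, let them lie in $(-1,1)^n$. If $n=2$, we match arcs to endpoints according to their cyclic order.

Scale the drawing by a large and sufficiently divisible integer $m$. Follow each first segment in steps $r_i$, and each last segment in steps $\pm e$. Follow the other segments by walks in $\Gamma$ that stay within a distance of them that is independent of $m$. In the vertex set of the $i$th walk, with the origin removed, take a shortest path from $r_i$ to the endpoint. These three paths are induced. Near the origin they run along the rays, and elsewhere they are far from the origin and from each other. Together with the origin they form the required region, with $t=(0,m,0,\dots,0)$.
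\end{proof}

Write $\mu_q(z)=qz$. Suppose that a pendant graph, with vector $(\Zin,\Zout)\neq(0,0)$ and ratio $z\neq-1,\infty$, is joined to a vertex of a path. This changes the map of that vertex from $f$ to $\mu_qf$, where $q=1/(1+z)$.

\begin{lemma}\label{lem:pendant}
\begin{enumerate}[\upshape(1)]
\item There are links $P_0,P_1$ of equal span, and integers $\alpha,\beta\geq1$, such that for $\lambda\neq0,-1$
\[
M_{P_0}=f^\beta f^\alpha,\qquad M_{P_1}=f^\beta\mu_qf^\alpha,\qquad q=\frac1{1+\lambda}.
\]
\item Let $H$ be invertible at $\lambda\neq0$ and let $g=M_{H^*H}$. There are integers $\alpha,\beta,\gamma\geq1$ with the following property. Whenever $k\geq1$ and $z_k=f^\gamma g^k(0)\neq-1,\infty$, there are links $P_0,P_1$ of equal span with
\[
M_{P_0}=g^{k+1}f^\beta f^\alpha,\qquad M_{P_1}=g^{k+1}f^\beta\mu_qf^\alpha,\qquad q=\frac1{1+z_k}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
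For (1) take any fork. Delete the leg ending at $b$ to obtain $P_0$, and keep only the first vertex of that leg to obtain $P_1$.

For (2) take a fork with $|t|>\rho(\{H^*H\})$. Obtain $P_1$ by attaching $(H^*H)^k$ to $b$ and $(H^*H)^{k+1}$ to $b+t$. The exit of $P_1$ is the exit of the longer tube. The shorter tube equals its mirror image. Together with its leg, of $\gamma$ vertices, it therefore forms a pendant graph with ratio $z_k$. Deleting this pendant graph gives $P_0$.
\end{proof}

\section{The zero-locus and the activity-locus coincide}\label{sec:activity}

We first show that a zero produces rotations, and then that rotations produce activity.

\begin{lemma}\label{lem:fix}
Let $L$ be invertible at $\lambda_0$, with $M_L(\infty)=\infty$. Arbitrarily close to $\lambda_0$ there are parameters at which $L$ rotates and $M_{L^*L}$ has infinite order. Such a link $L$ exists for every $\lambda_0\in\cZ$.
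\end{lemma}
\begin{proof}
At $\lambda_0$ we have $C=0$, and so $AD\neq0$. Thus $\chi_L$ is holomorphic at $\lambda_0$ and vanishes there. It is not constant, since $\chi_L(0)=1$. By the open mapping theorem it takes all sufficiently small negative values in any given neighbourhood of $\lambda_0$. By~\eqref{eq:trace}, all but countably many of these give an irrational rotation.

For $\lambda_0\in\cZ$, let $H$ be a smallest region with $Z_H(\lambda_0)=0$. Then $\det T_H=Z_uZ_v\neq0$ and $M_H(0)=-1$. Since $\lambda_0\neq0$, the link $L=FHF$ is invertible. Its map sends $\infty\mapsto0\mapsto-1\mapsto\infty$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $H$ rotate at $\lambda_1$, and put $g=M_{H^*H}$. Then the functions $\lambda\mapsto g^k(\infty)$, $k\geq1$, do not form a normal family near $\lambda_1$.

Moreover, let $c$ be meromorphic near $\lambda_1$ and not identically equal to a fixed point of $g$. Then every neighbourhood of $\lambda_1$ contains a solution of $g^k(\infty)=c(\lambda)$ for some $k\geq1$.
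\end{lemma}
\begin{proof}
Near $\lambda_1$ the two fixed points of $g$ are distinct, finite and holomorphic in $\lambda$. Let $\zeta$ be the M\"obius coordinate that sends them to $0$ and $\infty$, and sends $\infty$ to $1$. In this coordinate $g$ is multiplication by a holomorphic function $\omega(\lambda)$, and $g^k(\infty)$ becomes $\omega^k$. We have $|\omega(\lambda_1)|=1$, and $\omega$ is not constant by~\eqref{eq:trace}. Near any point where $|\omega|=1$, the modulus $|\omega|$ takes values on both sides of $1$. So the powers $\omega^k$ are not normal at any such point.

The set $\{|\omega|=1\}$ has no isolated points. Hence, arbitrarily close to $\lambda_1$, it contains a point at which $\zeta(c)\neq0,\infty$. Near that point the functions $\omega^k/\zeta(c)$ omit $0$ and $\infty$ and are not normal. By Montel's theorem one of them takes the value $1$.
\end{proof}

\begin{theorem}\label{thm:activity}
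$\overline{\cZ}=\cA$.
\end{theorem}
\begin{proof}
The functions $g^k(\infty)$ are ratios of regions. So Lemmas~\ref{lem:fix} and~\ref{lem:hit} show that $\cZ$ lies in the closed set $\cA$.

The converse is as in~\cite{BBGPR}. Let $N[v]$ consist of $v$ and its neighbours. Then $R_{G,v}=\lambda Z_{G\setminus N[v]}/Z_{G\setminus\{v\}}$ and $1+R_{G,v}=Z_G/Z_{G\setminus\{v\}}$. On a zero-free open set not containing $0$, the ratios therefore omit $0,-1,\infty$, and they are normal by Montel's theorem. Near $0$, the ratios of all graphs of maximum degree at most $|S|$ are bounded by $1$ \cite[Section~2.3]{BBGPR}.
\end{proof}

\section{The negative real axis}\label{sec:negative}

We use the following part of a theorem of Scott and Sokal \cite[Theorem~2.10]{SS}. If $r>0$ and $Z_H(-r)>0$ for every induced subgraph $H$ of $G$, then $Z_G$ has no zero in the disk $|\lambda|\leq r$. Consequently, for every $\lambda<\lambda^*(\Gamma)$ some region has $Z_G(\lambda)\leq0$.

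\begin{lemma}\label{lem:negative}
For every $\lambda<\lambda^*(\Gamma)$ there is a link that rotates at $\lambda$.
\end{lemma}
\begin{proof}
Call a link \emph{bad} if $2Z\leq Z_u$ or $2Z\leq Z_v$ at $\lambda$. If there is no bad link with at most $m$ vertices, then by induction all regions with at most $m$ vertices have a positive partition function. So bad links exist. Let $H$ be one with the fewest vertices.

If $u=v$, then $A=C=D=1$. If $u\neq v$, then $C>0$ by the observation above. In this case $v$ is the exit of $H\setminus\{u\}$, and $u$ is the entry of $H\setminus\{v\}$. Neither of these links is bad, so $A>0$ and $D>0$. In both cases
\[
B=2(2Z-Z_v)-A=2(2Z-Z_u)-D
\]
is negative, because $H$ is bad. Hence $\chi_H<0$.
\end{proof}

\begin{prop}\label{prop:real}
Let $\lambda<\lambda^*(\Gamma)$ be rational with $1/\lambda\notin\ZZ$. Then there is a link $H$ that rotates at $\lambda$ and for which $M_{H^*H}$ has infinite order. Moreover $\Sigma_\lambda=\PGL_2(\RR)$.
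\end{prop}
\begin{proof}
Take $H$ from Lemma~\ref{lem:negative}, and let $g=M_{H^*H}$. Some prime $p$ divides the numerator of $\lambda$. All partition functions are congruent to $1$ modulo $p$. By~\eqref{eq:T}, the trace of $T_{H^*H}$ is then congruent to $1$ and its determinant to $0$. So the rational number $\tr^2g$ is not an integer. For a map of finite order $\tr^2$ is an algebraic integer, so $g$ has infinite order.

The powers of $g$ are thus dense in the group $K$ of all rotations about a point of the upper half-plane, and $K\subseteq\Sigma_\lambda$. The numbers $z_k$ of Lemma~\ref{lem:pendant}(2) are dense in $\RR\cup\{\infty\}$. Since $g^{-k-1}\in K$, it follows that
\[
f^\beta\mu_qf^\alpha\in\Sigma_\lambda\qquad\text{for all }q\in\RR\setminus\{0\}.
\]
For one sign of $q$ these maps preserve orientation and form an unbounded family. So $\Sigma_\lambda$ contains some $h\in\PSL_2(\RR)\setminus K$. The maps $h$ and $h^{-1}$ move the centre of $K$ by the same hyperbolic distance, whence $h^{-1}\in KhK$. Thus $\Sigma_\lambda$ contains the group generated by $K$ and $h$. This group is $\PSL_2(\RR)$, because $K$ is a maximal subgroup. The other sign of $q$ supplies the second component of $\PGL_2(\RR)$.
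\end{proof}

\section{The density-locus and the zero-locus coincide}\label{sec:density}

We begin with non-real zeros, and then reduce the real ones to these.

\begin{prop}\label{prop:complex}
Every non-real point of $\cZ$ lies in $\overline{\cD}$.
\end{prop}
\begin{proof}
Let $U$ be a neighbourhood of the zero, disjoint from $\RR$. By Lemma~\ref{lem:fix}, some link $H$ rotates at a point $\lambda_1\in U$. Put $g=M_{H^*H}$, and take $P_1$ from Lemma~\ref{lem:pendant}(1). The three functions $(f^jM_{P_1})^{-1}(\infty)$, $j=1,2,3$, are distinct. So one of them is not identically a fixed point of $g$. By Lemma~\ref{lem:hit}, there are $k\geq1$ and $\lambda_2\in U$ such that
\[
L=F^jP_1(H^*H)^k
\]
is invertible at $\lambda_2$ and $M_L$ fixes $\infty$. By Lemma~\ref{lem:fix}, $M_{L^*L}$ is an irrational rotation at some $\lambda\in U$. We show that $\lambda\in\cD$.

The set $\Sigma_\lambda\cap\Sigma_\lambda^{-1}$ is a closed group. It contains the closure of the powers of $M_{L^*L}$, so its Lie algebra $\mathfrak h$ is non-zero. If a product of elements of $\Sigma_\lambda$ has its inverse in $\Sigma_\lambda$, then so does each factor. The group therefore contains $f$ and $M_{P_1}$, and hence $\mu_q$ with $q=1/(1+\lambda)$. In particular $f$ and $\mu_q$ normalize $\mathfrak h$.

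Suppose that $\mathfrak h$ has a non-zero solvable radical. By Lie's theorem the radical has one or two common fixed points on the sphere, and these are fixed by $f^2$ and $\mu_q^2$. But $\mu_q^2$ fixes only $0$ and $\infty$, while $f^2$ fixes neither. So $\mathfrak h$ is semisimple. It is then either $\mathfrak{sl}_2(\CC)$ or a real form of it. A map that normalizes a real form has real $\tr^2$, whereas $\tr^2f=-1/\lambda\notin\RR$. Hence $\mathfrak h=\mathfrak{sl}_2(\CC)$ and $\Sigma_\lambda=\PGL_2(\CC)$.
\end{proof}

\begin{lemma}\label{lem:nonreal}
Every point of $(-\infty,\lambda^*(\Gamma)]$ is a limit of non-real points of $\cZ$.
\end{lemma}
\begin{proof}
It suffices to treat a point $\lambda_1$ as in Proposition~\ref{prop:real}. Let $H$ rotate at $\lambda_1$, and put $g=M_{H^*H}$. By that proposition there is an invertible link $J$ such that, at $\lambda_1$, the map $\iota M_J$ has non-real fixed points different from those of $g$. Let $c(\lambda)$ be the holomorphic continuation of one of them.

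By Lemma~\ref{lem:hit} we can solve $g^k(\infty)=c(\lambda)$ arbitrarily close to $\lambda_1$. The solution is not real, since for real $\lambda$ the left side lies in $\RR\cup\{\infty\}$ and the right side does not. At the solution,
\[
M_Jg^k(\infty)=\iota g^k(\infty)=g^{-k}\iota(\infty)=g^{-k}(\infty).
\]
So the map of the link $(H^*H)^kJ(H^*H)^k$ fixes $\infty$. By~\eqref{eq:T}, the partition function $Z_{uv}$ of this link vanishes.
\end{proof}

All real zeros lie in $(-\infty,\lambda^*(\Gamma)]$, so we have proved $\overline{\cZ}\subseteq\overline{\cD}$. For the converse we use a rigidity argument, in the spirit of \cite[Section~5]{BBGPR} and of Sullivan's work on stable M\"obius groups~\cite{Sul}.

\begin{prop}\label{prop:rigid}
$\cD\subseteq\overline{\cZ}$.
\end{prop}
\begin{proof}
Suppose that $\lambda_1\in\cD$ is the centre of a zero-free disk $U$. We may assume that $U$ is disjoint from $\RR$. The functions $R_H:=M_H(0)$ omit $0,-1,\infty$ on $U$, and so form a normal family. Let $\mathcal F$ be its closure. By Hurwitz's theorem, a member of $\mathcal F$ that takes one of these three values is constant. For links $H,H'$ with exits $v,v'$ we have
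\[
Z_{H'^*H}=Z_{H\setminus\{v\}}\,Z_{H'\setminus\{v'\}}\,(1+R_H+R_{H'}).
\]
Hence, for finite $\phi,\phi'\in\mathcal F$, the function $1+\phi+\phi'$ either has no zeros or vanishes identically.

By density, for every $c\in\CC$ there is $\phi_c\in\mathcal F$ with $\phi_c(\lambda_1)=c$. For any choices of these functions,
\[
\phi_c+\phi_{-1-c}=-1 .
\]
So $\phi_c$ is unique. For $c\neq c'$ the difference $\phi_c-\phi_{c'}=1+\phi_c+\phi_{-1-c'}$ has no zeros. Put $\phi_\infty=\infty$. By uniqueness and normality, $\phi_c$ depends continuously on $c\in\CC\cup\{\infty\}$.

Fix a transcendental $\lambda\in U\setminus\{\lambda_1\}$, and put $\Phi(c)=\phi_c(\lambda)$. This is a continuous injective self-map of the sphere that fixes $0,-1,\infty$. The one-vertex link shows that $\Phi(\lambda_1)=\lambda$. A link $H$ that is invertible at $\lambda_1$ is also invertible at $\lambda$, as $\det T_H$ has integer coefficients. Passing to the limit in $R_{HH'}=M_H(R_{H'})$ gives
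\[
\Phi\circ M_H|_{\lambda_1}=M_H|_\lambda\circ\Phi .
\]
So the cross-ratio of $\Phi(\gamma c_1),\dots,\Phi(\gamma c_4)$ is the same for every map $\gamma=M_H|_{\lambda_1}$, and by density it is the same for every M\"obius map $\gamma$.

Apply this to $\gamma=\mu_b$ and the points $0,\infty,-1,-c$. We find that $\psi(c)=-\Phi(-c)$ satisfies $\psi(bc)=\psi(b)\psi(c)$. We also have $\psi(1-c)=1-\psi(c)$, so $\psi$ is additive. Being continuous, $\psi$ is the identity or complex conjugation. Thus $\lambda\in\{\lambda_1,\overline{\lambda_1}\}$, a contradiction.
\end{proof}

\section{From density to \#P-hardness}\label{sec:hard}

The reduction needs wires that realize a given M\"obius map with exponential precision. They must also have a prescribed shape, so that many of them fit together in the lattice. The next two lemmas provide such wires.

Let $\FF$ be $\RR$ or $\CC$. Give $\PGL_2(\FF)$ a left-invariant Riemannian metric, and write $\gamma^*=\iota\gamma^{-1}\iota$. Call a map \emph{rational} if it has a matrix with entries in $\QQ[i]\cap\FF$. Fix a compact neighbourhood $\cK$ of $\{1,\iota\}$.

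\begin{lemma}\label{lem:SK}
There is $\epsilon_0\in(0,1)$ with the following property. Let $\mathcal M=\mathcal M^*$ be a finite subset of $\PGL_2(\FF)$ such that every point of $\cK$ has distance less than $\epsilon_0/2$ from $\mathcal M$. Then, for every $k\geq0$, every $\gamma\in\cK$ is within
\[
\epsilon_k=\epsilon_0^{(4/3)^k}
\]
of a product of exactly $17^k$ elements of $\mathcal M$. If $\mathcal M$ is fixed and rational, and $\gamma$ is rational, such a product can be found in time polynomial in $2^k$ and the bit size of $\gamma$.
\end{lemma}

\begin{lemma}\label{lem:span}
Suppose that $\FF=\CC$ and $\lambda\in\cD$, or that $\FF=\RR$ and $\lambda$ is as in Proposition~\ref{prop:real}. Then there is a finite set $\cL=\cL^*$ of invertible links, all with the same span, whose maps satisfy the hypothesis of Lemma~\ref{lem:SK}.
\end{lemma}

We postpone the proofs to Section~\ref{sec:proofs} and first draw the consequences.

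\begin{corollary}\label{cor:open}
The set $\cD$ is open.
\end{corollary}
\begin{proof}
Choose $\cL$ for $\lambda_1\in\cD$. Its maps still satisfy the hypothesis of Lemma~\ref{lem:SK} at all nearby $\lambda$, and so $\cK\subseteq\Sigma_\lambda$. A neighbourhood of the identity generates the connected group $\PGL_2(\CC)$ as a semigroup.
\end{proof}

\begin{theorem}\label{thm:hard}
If $\lambda\in\cD\cap\QQ[i]$, or if $\lambda$ is as in Proposition~\ref{prop:real}, then $\lambda\in\cP$.
\end{theorem}
\begin{proof}
Counting the independent sets of a planar graph of maximum degree three is \#P-hard~\cite{XZZ}. Let $G$ be such a graph, with $N$ vertices. Isolated vertices only contribute factors of $2$, so assume that there are none. For a vertex $w$, put
\[
I_0=\Zout_{G,w}(1),\qquad I_1=\Zin_{G,w}(1)=Z_{G\setminus N[w]}(1),\qquad r=I_0/I_1.
\]
Then $1\leq r\leq8$, and $r$ has denominator at most $2^N$. Since $Z_G(1)=Z_{G\setminus\{w\}}(1)\,(1+1/r)$, it suffices to compute $r$. For this it suffices to locate $r$ in an interval of length less than $2^{-2N}$.

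We first prove the following claim. Given a rational $s\in[1,17]$, we can construct in polynomial time a region $\widetilde G$ and a non-zero $\kappa\in\QQ[i]$ such that
\begin{equation}\label{eq:simulate}
\big|\kappa^{-1}Z_{\widetilde G}(\lambda)-(I_0-sI_1)\big|\leq2^{-20N}.
\end{equation}

\emph{Step 1: a network on the honeycomb.} A subdivision of $G$ can be embedded in a square grid of polynomial size, in polynomial time~\cite{Val}. The square grid arises from the honeycomb lattice by contracting one parallel class of edges. Undoing the contraction gives a subdivision $\Theta$ of $G$ inside the honeycomb.

For each edge of $G$, give one of the corresponding edges of $\Theta$ the matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and give the others the identity matrix. For each vertex of $\Theta$, multiply the matrix of one incident edge by $\diag(1,1/\lambda)$ on the side of that vertex. At $w$, multiply also by $\diag(1,-s)$. The resulting matrices $N_{xy}$ lie in a fixed compact set of invertible matrices over $\FF$, and
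\begin{equation}\label{eq:network}
I_0-sI_1=\sum_{\sigma\colon V(\Theta)\to\{0,1\}}\ \prod_x\lambda^{\sigma_x}\prod_{xy\in E(\Theta)}N_{xy}(\sigma_y,\sigma_x).
\end{equation}

\emph{Step 2: a honeycomb inside $\Gamma$.} Take $\cL$ from Lemma~\ref{lem:span}, and a fork $Y$ with $|t|>\rho(\cL)$. Fix a length $\ell$, to be chosen below. Stack layers of forks in order of increasing height. The layers are alternately translates of $\bigcup_j(Y+2jt)$ and of $\bigcup_j(-Y+2jt)$. Join consecutive layers by tubes of $\ell$ links, as follows. The two highest vertices of each copy of $Y$ are joined to lowest vertices of two neighbouring copies of $-Y$. The highest vertex of each copy of $-Y$ is joined to the lowest vertex of a copy of $Y$.

All these tubes have the same span. So the positions of the layers do not depend on which links are used in the tubes. By Lemma~\ref{lem:fork} and the choice of $t$, applied also in reflected form, the only edges between different pieces are the intended ones. The centres of the forks are the vertices of a honeycomb. Each edge of this honeycomb is a \emph{chain} consisting of a leg, a tube and another leg. Let $\widetilde G$ consist of the centres and chains that correspond to the vertices and edges of $\Theta$.

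\emph{Step 3: choosing the tubes.} For a chain leading upward from $x$ to $y$, let $E_{xy}(\sigma_y,\sigma_x)$ be its partition function given the occupation of the two centres. Then $Z_{\widetilde G}(\lambda)$ is the right side of~\eqref{eq:network} with $E_{xy}$ in place of $N_{xy}$. If the tube has matrix $T$, and the legs have $\alpha$ and $\beta$ vertices, then~\eqref{eq:T} gives
\[
E_{xy}=\begin{pmatrix}1&1\\0&1\end{pmatrix}T_F^{\,\beta}\,T\,T_F^{\,\alpha}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
So $E_{xy}$ is proportional to $N_{xy}$ exactly when the map of the tube is a certain rational map $\gamma_{xy}$. These maps lie in a fixed compact subset of $\PGL_2(\FF)$.

Cover that subset by finitely many rational translates of the interior of $\cK$. The rational elements of $\cK$ generate all rational maps as a semigroup, and they include the identity. So there is a constant $m$ such that each $\gamma_{xy}$ can be written, efficiently, as a product of exactly $m$ rational elements of $\cK$. Apply Lemma~\ref{lem:SK} to each factor. We obtain tubes of length $\ell=m\,17^k$ for which
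\[
E_{xy}=\kappa_{xy}\big(N_{xy}+O(\epsilon_k)\big).
\]
Here $\kappa_{xy}\neq0$ can be taken to be a quotient of corresponding entries, and can be computed exactly. Put $\kappa=\prod\kappa_{xy}$. The error in~\eqref{eq:simulate} is then at most $2^{O(|V(\Theta)|)}\epsilon_k$. It is small enough for some $k=O(\log N)$, and then $\widetilde G$ has polynomial size. This proves the claim.

The same construction, applied to $G\setminus N[w]$ and without the factor $\diag(1,-s)$, approximates $I_1$.

\emph{Step 4: finding $r$.} Suppose that we have an oracle for \textsc{Norm}. We maintain an interval $[r_0,r_1]\subseteq[1,9]$ containing $r$, starting with $[1,9]$. Put $s=2r_1-r_0$. Then
\[
r_1-r_0\leq s-r\leq2(r_1-r_0).
\]
As long as $r_1-r_0\geq2^{-2N}$, the error in~\eqref{eq:simulate} is negligible compared with $|I_0-sI_1|=I_1(s-r)$. In particular $Z_{\widetilde G}(\lambda)\neq0$. Two oracle calls determine $s-r$ to within one percent. This lets us pass to a subinterval with dyadic endpoints that is eight times shorter. After $O(N)$ rounds we know $r$.

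Suppose instead that we have an oracle for \textsc{Arg}. Let $s$ be an odd multiple of $2^{-2N-3}$. Then $s\neq r$, and so $|I_0-sI_1|\geq2^{-2N-3}$. By~\eqref{eq:simulate}, the oracle reveals the sign of $r-s$. Binary search over such $s$ determines $r$.
\end{proof}

The Main Theorem now follows from Theorem~\ref{thm:activity}, Propositions~\ref{prop:complex} and~\ref{prop:rigid}, Lemma~\ref{lem:nonreal}, Corollary~\ref{cor:open} and Theorem~\ref{thm:hard}. The last of these also contains part (2) of Theorem~\ref{thm:edge}.

\subsection{Proofs of Lemmas~\ref{lem:SK} and~\ref{lem:span}}\label{sec:proofs}

The first proof is the Solovay--Kitaev recursion, as presented in~\cite{DN}, with mirror images in place of inverses.

\begin{proof}[Proof of Lemma~\ref{lem:SK}]
We use induction on $k$, the case $k=0$ being the hypothesis. Call a product of $17^k$ elements of $\mathcal M$ a \emph{word}. If $V$ is a word, then so is $V^*$. Put $\epsilon=\epsilon_k$, and let $\delta$ be a power of two within a factor $4$ of $\sqrt\epsilon$. All implied constants depend only on $\cK$ and the metric.

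Let $J$ be a word within $\epsilon$ of $\iota$. Then $\eta=J\iota$ and $J^2$ are both $1+O(\epsilon)$. Since $\iota=J^{-1}\eta$ is an involution,
\[
J\cdot JJ^*J^*=J^2\iota J^{-2}\iota=J^2\eta^{-1}J^{-2}\eta=1+O(\epsilon^2).
\]
Thus $JJ^*J^*=J^{-1}(1+O(\epsilon^2))$. For any $V=1+O(\delta)$ we have $JV^*J^{-1}=\eta V^{-1}\eta^{-1}$, and therefore
\begin{equation}\label{eq:inverse}
J\,V^*\,JJ^*J^*=V^{-1}\big(1+O(\delta^3)\big).
\end{equation}

Now let $U$ be a word within $\epsilon$ of $\gamma$. Normalizing the trace, write
\[
U^{-1}\gamma=1+\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a,b,c=O(\delta^2).
\]
The traceless matrix equals $[X_1,Y_1]+[X_2,Y_2]$, where
\begin{align*}
X_1&=\begin{pmatrix}0&a/\delta\\0&0\end{pmatrix},&
Y_1&=\begin{pmatrix}0&0\\\delta&0\end{pmatrix},\\
X_2&=\begin{pmatrix}\delta&0\\0&0\end{pmatrix},&
Y_2&=\begin{pmatrix}0&b/\delta\\-c/\delta&0\end{pmatrix}.
\end{align*}
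These four matrices are $O(\delta)$, so $1+X_i$ and $1+Y_i$ lie in $\cK$ if $\epsilon_0$ is small. Choose words $V_i$ and $W_i$ within $\epsilon$ of them. By~\eqref{eq:inverse}, applied to $W_iV_i$,
\[
Q_i:=V_iW_i\,J\,V_i^*W_i^*\,JJ^*J^*
=V_iW_iV_i^{-1}W_i^{-1}\big(1+O(\delta^3)\big)=1+[X_i,Y_i]+O(\delta^3).
\]
So $UQ_1Q_2$, a product of $17$ words, is within $O(\epsilon^{3/2})$ of $\gamma$. This is at most $\epsilon^{4/3}=\epsilon_{k+1}$ if $\epsilon_0$ is small.

For rational data all the targets above are rational. Each step makes six recursive calls, on targets whose bit size is at most a constant times $17^k$ plus a constant times that of $\gamma$. At level $0$, distances need only be computed to within $\epsilon_0/4$. This gives the stated running time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
By Lemma~\ref{lem:pendant} there are invertible links $P_0,P_1$ of equal span such that $\theta=M_{P_0}^{-1}M_{P_1}$ is conjugate to some $\mu_q$ with $q\neq1$. If $\FF=\CC$ we use part (1). If $\FF=\RR$ we use part (2), with an irrational rotation $g$ and with $k$ chosen so that $q<0$.

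The group $\PGL_2(\CC)$ is simple, and the only proper non-trivial normal subgroup of $\PGL_2(\RR)$ is $\PSL_2(\RR)$. So the conjugates of $\theta$ generate $\PGL_2(\FF)$. Since $\theta$ is conjugate to its inverse, they generate it as a semigroup.

Choose maps $\gamma_1,\dots,\gamma_d$ that come within $\epsilon_0/4$ of every point of $\cK$. Write each of them as a product of conjugates of $\theta$. List all the factors in a row, as $\sigma_1\theta\sigma_1^{-1},\dots,\sigma_m\theta\sigma_m^{-1}$, so that $\gamma_j$ is the product of the $j$th block of the list. By density there are links $L_i$ and $L_i'$ whose maps are as close as we like to $\sigma_iM_{P_0}^{-1}$ and $\sigma_i^{-1}$. The links $L_iP_0L_i'$ and $L_iP_1L_i'$ have the same span. The map of the first is close to the identity, and the map of the second is close to $\sigma_i\theta\sigma_i^{-1}$.

For each $j$, multiply these links over $i=1,\dots,m$, using $P_1$ in the $j$th block and $P_0$ elsewhere. We obtain $d$ links of a common span, whose maps are within $\epsilon_0/8$ of $\gamma_1,\dots,\gamma_d$. These links and their mirror images form the required set $\cL$.
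\end{proof}

\end{document}
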